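\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\HH}{H_{\mathrm{Fib}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
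\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{char}

\title[Fibonacci-generated categories in every characteristic]
{Classification of Fibonacci-Generated\\ Tensor Categories in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 20F55}
\keywords{Fibonacci category, Coxeter group, positive characteristic, tube algebra}

\begin{document}
\begin{abstract}
We classify, over an arbitrary field, the tensor categories generated by
objects $Y$ with $Y\otimes Y\cong\one\oplus Y$. This extends the theorem of
He and Liu on finitely many positive Fibonacci generators in a semisimple
category over $\CC$. Semisimplicity is automatic, and the category is
determined by a Coxeter matrix and the dimensions of the generators. The
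main step is to find all possible Coxeter exponents. The exponents $2$ and
$\infty$ always occur, and $3$ occurs exactly for equal dimensions. The
exponents $4$ and $6$ occur exactly for unequal dimensions, in
characteristics $2$ and $3$ respectively. No other exponent occurs in any
characteristic. We also determine all categorifications of the
corresponding Hecke rings over every commutative ring.
\end{abstract}
\maketitle

\section{Introduction}

Call an object $Y$ of a tensor category \emph{Fibonacci} if
$Y\otimes Y\cong\one\oplus Y$. Its dimension $d$ satisfies $d^2=d+1$. Over
$\CC$ the two roots give the positive Fibonacci category and the Yang--Lee
category. He and Liu \cite[Corollary~1.7]{HL} classified the semisimple
complex tensor categories generated by finitely many pairwise nonisomorphic
positive Fibonacci objects. There is one for each Coxeter system $(W,S)$
with exponents in $\{2,3,\infty\}$. Its simple objects $Y_w$ are indexed by
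$W$, and they multiply by the rule
\begin{equation}\label{eq:hecke}
Y_s\otimes Y_w\cong
\begin{cases}Y_{sw},&\ell(sw)>\ell(w),\\
Y_{sw}\oplus Y_w,&\ell(sw)<\ell(w).\end{cases}
\end{equation}

This rule defines a based ring $\HH(W)$ for every Coxeter system. The
exclusion of the other exponents in \cite{HL} rests on the arithmetic of
formal codegrees \cite{HL2}, which is a characteristic zero argument. In
characteristic $p$ the lifting theorem \cite[Theorem~9.3]{ENO} transfers it
to fusion categories of nonzero global dimension, but this leaves
infinitely many exponents undecided for every $p$. In this paper we decide
all of them and complete the classification over every field. We allow any
set of generators and any mixture of the two dimensions, and we do not
assume semisimplicity.

\subsection{The main theorems}
Let $\Lambda$ be a nonzero commutative ring, and let $(W,S)$ be a Coxeter
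system with exponents $m_{st}$. The set $S$ may be infinite.

\begin{definition}
A \emph{categorification of $\HH(W)$ over $\Lambda$} is an additive
$\Lambda$-linear monoidal category with objects $Y_w$, $w\in W$, such that
$Y_e=\one$, every object is a finite direct sum of the $Y_w$,
$\End(Y_w)=\Lambda$, $\Hom(Y_v,Y_w)=0$ for $v\ne w$, and \eqref{eq:hecke}
holds. A \emph{marked equivalence} is a $\Lambda$-linear monoidal
equivalence that preserves the labels $w$.
\end{definition}

Each $Y_s$ has a well-defined dimension $d_s\in\Lambda$
(Lemma~\ref{lem:seed}).

\begin{definition}\label{def:adm}
A family $(d_s)_{s\in S}$ of solutions of $d^2=d+1$ in $\Lambda$ is
\emph{admissible} if each pair $s\ne t$ satisfies one of the following:
\begin{enumerate}
\item $m_{st}=2$ or $m_{st}=\infty$;
\item $m_{st}=3$ and $d_s=d_t$;
\item $m_{st}=4$, $d_s+d_t=1$, and $2=0$ in $\Lambda$;
\item $m_{st}=6$, $d_s+d_t=1$, and $3=0$ in $\Lambda$.
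\end{enumerate}
\end{definition}

\medskip\noindent\textbf{I. The restriction on exponents.}

\begin{theorem}\label{thm:restriction}
In every categorification of $\HH(W)$ over $\Lambda$, the dimensions
$(d_s)$ are admissible. In particular, no exponent outside
$\{2,3,4,6,\infty\}$ occurs over any ring.
\end{theorem}

\medskip\noindent\textbf{II. Construction.}

\begin{theorem}\label{thm:construction}
For every admissible family $d=(d_s)$ there is a rigid categorification
$\cC(W,d)$ of $\HH(W)$ over $\Lambda$ with these dimensions.
\end{theorem}

\medskip\noindent\textbf{III. Marked uniqueness.}

\begin{theorem}\label{thm:unique}
Every categorification of $\HH(W)$ over $\Lambda$ with dimensions $d$ is
marked equivalent to $\cC(W,d)$. The equivalence is unique up to a unique
monoidal natural isomorphism.
\end{theorem}

\medskip\noindent\textbf{IV. Classification.}
By a tensor category over a field $k$ we mean a $k$-linear abelian rigid
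monoidal category with objects of finite length, finite-dimensional Hom
spaces, and $\End(\one)=k$.

\begin{theorem}\label{thm:main}
Let $k$ be any field. Let $\cD$ be a tensor category over $k$ generated,
under tensor products, direct sums and subquotients, by pairwise
nonisomorphic Fibonacci objects $Y_s$, $s\in S$. Then $\cD$ is split
semisimple, and it is marked equivalent to $\cC(W,d)$ for a unique Coxeter
matrix on $S$ and a unique admissible family $d$ in $k$. Every such pair
occurs.
\end{theorem}

The finite case is governed by the crystallographic Coxeter groups. Put
$\varphi=(1+\sqrt5)/2$.

\begin{corollary}\label{cor:finite}
Let $W$ be finite and irreducible. The marked equivalence classes of
categorifications of $\HH(W)$ over $\Lambda$ are in bijection with the ring
homomorphisms $\Lambda_W\to\Lambda$, where
\[
\begin{array}{c|cccc}
W&A_n,\ D_n,\ E_6,\ E_7,\ E_8&B_n\ (n\ge2),\ F_4&G_2&\text{all other types}\\\hline
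\Lambda_W&\ZZ[\varphi]&\FF_4&\FF_9&0
\end{array}
\]
Over a field, the fusion categories generated by Fibonacci objects are
exactly the Deligne products of these categories.
\end{corollary}

\subsection{Proof strategy}
Consider two generators with exponent $m<\infty$. We encode the braid
isomorphism as a function on the partitions of a $2m$-cycle into intervals
of odd length. Compatibility with right multiplication then becomes a system
of linear relations in the Fibonacci category.

We derive three conditions on $m$, each from a calculation whose size does
not depend on $m$. The first comes from a recurrence for three sequences of
values of the function. The second compares the twist on two modules over a
tube algebra. For unequal dimensions and $m\ge4$, it forces the
characteristic to be $2$ or $3$. These two conditions are periodic in $m$,
so they leave arithmetic progressions through $3$, $4$ and $6$. The third
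condition removes the rest of each progression. It uses the solution for
the small exponent to build a two-dimensional representation of the braid
group of the larger exponent.

The exponents $4$ and $6$ are realized by folding $A_3$ and $D_4$. For
uniqueness we show that a Fibonacci strand can cross a simple object in at
most one way, and we deduce that the braid isomorphisms are coherent.

\subsection{Relation to earlier work}
From \cite{HL} we use one result, the rigidity theorem for based rings
(Theorem~\ref{thm:HL} below). The left and right regular actions of
Section~\ref{sec:actions} and the passage from two generators to many in
Proposition~\ref{prop:global} are also due to He and Liu. We repeat these
arguments because we need them over rings and for other exponents.
Yang--Lee generators are treated in \cite[Section~15.3]{HL} when $W$ is
finite or all generators are of that kind. Other ground fields of
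characteristic zero are considered in \cite{HL2}. Restrictions on rank-two
fusion categories in positive characteristic are obtained in \cite{Gelaki}.

In the unitary setting, the exponents $m\ge4$ were excluded by Liu
\cite{Liu}, and for $m\le10$ by Izumi, Morrison and Penneys \cite{IMP}.
Liu computes periodic sequences of loop coefficients in a graph planar
algebra, and our first condition follows that idea. The tube algebra is
Ocneanu's; see \cite{Izumi}. The folding argument is an instance of the
Brauer homomorphism, which is applied to geometric Hecke algebras in
\cite{Treumann}. The reduction of coherence to three generators goes back
to Tits and Deligne; see \cite{Deligne}. It takes the place of the
Davis-complex argument of \cite{HL}.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:actions} set up the Fibonacci
category and path coordinates. Section~\ref{sec:flat} treats two
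generators. Theorems~\ref{thm:construction}, \ref{thm:restriction}
and~\ref{thm:unique} are proved in Sections~\ref{sec:construction},
\ref{sec:restriction} and~\ref{sec:unique}, in this order because the
restriction uses the construction. Section~\ref{sec:classification}
completes the classification.

\section{Fibonacci categories and Coxeter rigidity}\label{sec:prelim}
We take monoidal categories to be strict and often omit the sign $\otimes$.

\subsection{The Fibonacci category over a ring}
For $d\in\Lambda$ with $d^2=d+1$, put
\[
u=d^{-1}=d-1,\qquad F_d=\begin{pmatrix}u&1\\u&-u\end{pmatrix}.
\]
Then $u^2+u=1$, $F_d^2=1$ and $\det F_d=-1$. Let $\Fib_d$ be the Fibonacci
category with generator $\tau$, with associator $F_d$ on
$\Hom(\tau,\tau^3)$ in the channel order $(\one,\tau)$, and with all other
associator blocks equal to $1$. These data are defined over
$\ZZ[\varphi]\subset\CC$, so $\Fib_d$ exists by base change.

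Its morphisms are combinations of planar trivalent graphs. A circle, a
monogon, a bigon and a triangle reduce with factors $d$, $0$, $1$ and $-u$.
The inclusions of $\one$ and $\tau$ in $\tau^2$ are $i_0=u\cup$ and the
vertex $i_1$. The corresponding projections are $\cap$ and the vertex
$p_1$, so that
\begin{equation}\label{eq:skein}
i_1p_1=\id_{\tau^2}-u\,{\cup}\,{\cap}.
\end{equation}
The next lemma is well known over $\CC$; see \cite[Section~3]{BD}.

\begin{lemma}\label{lem:seed}
In a categorification over $\Lambda$, the object $Y_s$ generates a copy of
$\Fib_{d_s}$ for a unique $d_s$. The inclusions $(i_0,i_1)$ that give the
associator $F_{d_s}$ are unique up to
$(i_0,i_1)\mapsto(\lambda^2i_0,\lambda i_1)$ with $\lambda\in\Lambda^\times$.
\end{lemma}
\begin{proof}
For any choice of inclusions, the associator consists of a unit $c$ on
$\Hom(\one,Y_s^3)$ and a matrix
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$
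on $\Hom(Y_s,Y_s^3)$. The pentagon equations include
\[
\alpha^2+c\beta\gamma=1,\quad \alpha=c\beta\gamma,\quad
\beta\gamma=c^2\alpha,\quad \beta(\alpha+c\delta)=0,\quad
\alpha^2+\beta\gamma\delta=0.
\]
The first two give $\alpha^2+\alpha=1$, so $\alpha,\beta,\gamma$ are units.
The others give $\alpha=-c\delta=-c^2\delta$. Hence $c=1$,
$\delta=-\alpha$ and $\beta\gamma=\alpha$. Rescaling the inclusions by
$(\lambda_0,\lambda_1)$ fixes $\alpha$ and multiplies $\beta$ by
$(\lambda_0/\lambda_1^2)^{\pm1}$. The lemma follows with
$d_s=\alpha^{-1}$.
\end{proof}

We fix such inclusions for every $s$. In particular each $Y_s$ is
self-dual, so every categorification is rigid.

\subsection{Wheel diagrams}\label{subsec:wheel}
Draw a circle with $n\ge1$ spokes pointing inwards. The spokes divide it
into $n$ arcs. A \emph{gap set} $\epsilon$ is a set of arcs that does not
contain both sides of any spoke. For $f\in\Hom(\one,\tau^n)$, let
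$f(\epsilon)$ be the value of the planar graph obtained by attaching $f$ to
the spokes and deleting the arcs in $\epsilon$. Let $\cK_n$ be the module
of all functions on gap sets that arise in this way.

Number the arcs cyclically. The module $\cK_2$ consists of the constant
functions, and $\cK_3$ consists of the functions with
\begin{equation}\label{eq:K3}
f(1)=f(2)=f(3),\qquad f(\varnothing)=-uf(1).
\end{equation}
For $n=4$, apply \eqref{eq:skein} to the arc opposite a deleted arc. This
shows that every $f\in\cK_4$ satisfies
\begin{equation}\label{eq:K4}
f(3)=f(2,4)-uf(1,3),\qquad f(4)=f(1,3)-uf(2,4).
\end{equation}

A natural transformation $v:\Id\to\tau^n\otimes-$ on $\Fib_d$ has
components $v_x\in\Hom(x,\tau^nx)$ for $x=\one,\tau$. Together, the tree
bases of these two modules are indexed by the gap sets: deleted arcs carry
the label $\one$, the others carry $\tau$, and one distinguished arc
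carries $x$. We regard $v$ as a function on gap sets by multiplying the
coefficients of $v_x$ by $\dim x$. The value at $\epsilon$ is thus the
trace of $v_x$ against the dual tree. Consequently the right-module
transformations $f\otimes\id$ correspond exactly to the elements of
$\cK_n$.

Let $(hv)_x$ be the partial trace of $v_{x\otimes\tau}$ over the last
factor $\tau$, and put $E=h+u$.

\begin{lemma}\label{lem:loop}
If $n=1$, then $E=0$. In general, let $f\in\cK_n$, choose any arc, and
write $f=f^0+f^1$, where $f^0$ is supported on the gap sets containing this
arc and $f^1$ on the others. Then
\[
hf=df,\qquad Ef^0=uf,\qquad Ef^1=df.
\]
\end{lemma}
\begin{proof}
The wheels with gaps form a basis of the skein module of the annulus with
$n$ points on its inner boundary. The operator $h$ is the transpose of
adding a loop along the outer boundary. It therefore does not depend on the
distinguished arc, which we take to be the chosen one. Clearly $hf=df$.
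The transformation $f^0$ is $f\otimes\pi$, where $\pi$ projects each object
onto its $\one$-isotypic part. Since $\pi_\tau=0$ and
$\pi_{\tau^2}=u\,{\cup}\,{\cap}$ has partial trace $u$, we get
$hf^0=uf^1$. The two formulas for $E$ follow. For $n=1$ the partial trace
creates a triangle, so $h=-u$.
\end{proof}

\subsection{Coxeter systems}
We use the following standard facts \cite[Chapters~1--2]{GP}. Write $w_J$
for the longest element of a finite parabolic subgroup $W_J$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Any two reduced words for an element are related by braid moves.
\item If $s,r\in S$ and $sw\ne wr$, then $s$ is a left descent of $w$ if
and only if it is a left descent of $wr$. The same holds with left and
right exchanged.
\item If $J$ consists of left descents of $w$, then $W_J$ is finite and
$w=w_Jv$ with lengths adding.
\item Let $x$ be shortest in $W_Jx$. Then lengths add in $vx$ for
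$v\in W_J$. For $r\in S$, either $xr$ is shortest in its coset or $xr=jx$
with $j\in J$.
\item Conjugate generators are joined by a chain of odd exponents.
\end{enumerate}

\subsection{Semisimplicity and the fusion rules}

\begin{theorem}[{\cite[Theorem~1.1]{HL}}]\label{thm:HL}
A rigid based ring generated as a based ring by finitely many distinct
basis elements $x_s$ with $x_s^2=1+x_s$ is isomorphic to $\HH(W)$ for a
Coxeter system $(W,S)$, with the $x_s$ as standard generators. The exponent
$m_{st}$ is determined by the subring generated by $x_s$ and $x_t$.
\end{theorem}

The Grothendieck ring of a split semisimple tensor category over any field
is a rigid based ring in this sense.

\begin{proposition}\label{prop:semisimple}
A category $\cD$ as in Theorem~\ref{thm:main} is a categorification of
$\HH(W)$ over $k$ for a unique Coxeter matrix on $S$.
\end{proposition}
\begin{proof}
Let $Y$ be Fibonacci and $Z$ simple. Since $Y\otimes-$ is exact, it acts on
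the span of the composition factors of $Z\oplus YZ$ by a finite nonnegative
integer matrix $N$ with $N^2=N+1$. The diagonal entries of this equation
give $N_{ii}\in\{0,1\}$ and $\sum_{j\ne i}N_{ij}N_{ji}=1$. So the indices
fall into pairs with $N_{ij}=N_{ji}=1$, and the $(i,j)$ entry gives
$N_{ii}+N_{jj}\le1$. The characteristic polynomial of $N$ is a power of
$x^2-x-1$, so the trace of $N$ equals the number of pairs. Hence each pair
can be written as $(Z_0,Z_1)$ with $N[Z_1]\ge[Z_0]+[Z_1]$.

Write $N[Z_0]=[Z_1]+\rho$ with $\rho\ge0$. Then
\[
[Z_0]+[Z_1]+\rho=N^2[Z_0]\ge[Z_0]+[Z_1]+N\rho .
\]
Thus $N\rho\le\rho$, and so $\rho+N\rho=N^2\rho\le\rho$. Since $N$ is
invertible, $\rho=0$. Therefore
\[
YZ_0\cong Z_1,\qquad YZ_1\cong Y^2Z_0\cong Z_0\oplus Z_1 .
\]
The unit is simple. It cannot be a $Z_1$, for then $Y\cong Z_0\oplus\one$
and $Z_0$ would be a summand of $YZ_0\cong\one$. Hence $Y$ is simple, and
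it is self-dual because $\one$ is a summand of $Y^2$. For every pair it
follows that $\End(Z_1)\cong\Hom(Z_0,Y^2Z_0)\cong\End(Z_0)$ as vector
spaces.

By induction, every word in the $Y_s$ is a direct sum of simple objects
with endomorphism ring $k$. So $\cD$ is split semisimple. Now apply
Theorem~\ref{thm:HL} to each finite subset of $S$ and take the union.
\end{proof}

\section{Regular actions and path coordinates}\label{sec:actions}

\subsection{The standard actions}
Fix solutions $d_s$ of $d^2=d+1$ with $d_s=d_t$ whenever $m_{st}$ is odd.
Let $\cM$ be the category of finitely generated $W$-graded free
$\Lambda$-modules. On each coset $\{x,sx\}$, identify the shorter element
with $\one$ and the longer with $\tau$. This gives a left action of
$\Fib_{d_s}$ on $\cM$, in which $\tau$ acts by a functor $L_s$. The cosets
$\{x,xr\}$ give right actions and functors $R_r$ in the same way.

A composite of these functors has a basis of \emph{paths} in $W$. At a
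vertex $w$ the letter $L_s$ either \emph{moves} to $sw$ or \emph{stays} at
$w$, and it may stay only if $s$ is a left descent of $w$. The rule for
$R_r$ is symmetric. Parenthesized lists of letters are written in the order
of execution.

A double coset $\langle s\rangle w\langle r\rangle$ is a \emph{square} if
it has four elements and a \emph{digon} if it has two. By (C2), a square
carries the bimodule $\Fib_{d_s}\boxtimes\Fib_{d_r}$. On a digon
$d_s=d_r$ by (C5), and we use the regular bimodule. This defines the
\emph{standard interchange} from paths for $(R_r,L_s)$ to paths for
$(L_s,R_r)$. It preserves endpoints and is given as follows.
\begin{itemize}
\item On a square, a path goes to the path in which each of the two letters
moves or stays as before.
\item On a digon $\{x,y\}$ with $y$ longer, there are two paths from $y$ to
$y$, through $x$ and through $y$, and their matrix is $F_{d_s}$. For the
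other endpoints there is one path, and the coefficient is $1$.
\end{itemize}

Let $\cE$ be the monoidal category of linear endofunctors of $\cM$ equipped
with a right $\Fib_{d_r}$-module structure for every $r\in S$. Its
morphisms are the natural transformations that respect all these
structures. The bimodules above give monoidal functors $\Fib_{d_s}\to\cE$
with $\tau\mapsto L_s$. A natural transformation between words in the $L_s$
lies in $\cE$ exactly when it commutes with the iterated interchange with
each $R_r$.

\begin{lemma}\label{lem:eval}
A morphism of $\cE$ is determined by its component at $e$. It is invertible
if that component is invertible.
\end{lemma}
\begin{proof}
If $\ell(wr)>\ell(w)$, the component at $wr$ is obtained from the component
at $w$ by applying $R_r$ and composing with the invertible module
constraints.
\end{proof}

\subsection{Crossings}
Let $\cD$ be a categorification. Suppose that $sx=xr$ and
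$\ell(sx)>\ell(x)$, and let $Z\cong Y_x$. An isomorphism $c:Y_sZ\to ZY_r$
has iterates $c^{(n)}:Y_s^nZ\to ZY_r^n$. Call $c$ a \emph{crossing} if
\[
c^{(2)}(i_j\otimes\id_Z)=(\id_Z\otimes i_j)\,c^{(j)}\qquad(j=0,1).
\]
A crossing of $Z_1$ followed by a crossing of $Z_2$ satisfies the same
equations for $Z_1Z_2$.

\begin{lemma}\label{lem:crossing}
In this situation $d_s=d_r$, and there is exactly one crossing. In
particular $d_s=d_t$ whenever $m_{st}$ is odd.
\end{lemma}
\begin{proof}
The functor $-\otimes Z$ is fully faithful on the powers of $Y_s$, and
$Z\otimes-$ is fully faithful on the powers of $Y_r$. For any isomorphism
$c$, conjugation by the $c^{(n)}$ therefore gives a monoidal isomorphism
between these two full subcategories. By Lemma~\ref{lem:seed}, $d_s=d_r$
and $(i_0,i_1)$ is sent to $(\lambda^2i_0,\lambda i_1)$ for a unit
$\lambda$. Replacing $c$ by $\mu c$ replaces $\lambda$ by $\mu\lambda$, so
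exactly one multiple of $c$ is a crossing. For the last assertion, let $x$
be the alternating word $tst\cdots$ of length $m_{st}-1$.
\end{proof}

For each finite $m_{st}$ choose an isomorphism $T_{st}=T_{ts}^{-1}$ between
the two alternating words of length $m_{st}$ in $Y_s,Y_t$. Call this choice
\emph{coherent} if any two sequences of braid moves between the same two
reduced words induce the same isomorphism. For two generators every choice
is coherent.

A coherent choice identifies $Y_w$ with all of its reduced words. For
$\ell(sx)>\ell(x)$, we then represent the three steps of $L_s$ on
$\{x,sx\}$ by the identification $Y_{sx}=Y_sY_x$ and the maps
$i_0\otimes\id_{Y_x}$ and $i_1\otimes\id_{Y_x}$. We do the same on the
right. This identifies $\cD$ with $\cM$, and left and right multiplication
by the generators with $L_s$ and $R_r$.

\begin{lemma}\label{lem:coordinates}
In these coordinates, the interchange given by associativity in $\cD$ is
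standard on every square. It is standard on a digon $\{x,sx=xr\}$ if the
identification $Y_sY_x=Y_xY_r$ is the crossing. If the identification is
$\lambda$ times the crossing, the interchange becomes standard after the
two moves of $L_s$ on this digon are rescaled by $\lambda$ and
$\lambda^{-1}$ in a suitable order.
\end{lemma}
\begin{proof}
On a square with shortest element $x$, left and right steps act on opposite
sides of the factor $Y_x$, so they commute. On a digon, the crossing makes
$V\mapsto Y_x\otimes V$ an equivalence from the regular bimodule. Finally,
rescaling the identification $Y_{sx}=Y_sY_x$ by a unit rescales the upward
move by that unit, the downward move by its inverse, and the stay by $1$.
\end{proof}

\section{Two generators and normalized braid morphisms}\label{sec:flat}
In this section $W=\langle a,b\rangle$ has finite exponent $m$ and longest
element $o$. We write $d=d_a$, $d'=d_b$, $u=1/d$ and $u'=1/d'$.

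\subsection{Closed paths as partitions}\label{subsec:partitions}
For $2\le n\le m$, let $\Omega_n$ be the set of closed paths for
$(L_aL_b)^n$, with steps indexed by $\ZZ/2n$. We identify natural
transformations $\Id\to(L_aL_b)^n$ with functions on $\Omega_n$. To do so,
multiply the coefficient of a path based at $w$ by $\dim w$, the product of
the $d_s$ along a reduced word for $w$. Call a point of $\ZZ/2n$
\emph{black} if its letter $s$ satisfies $so=oa$, and \emph{white}
otherwise. The colours alternate.

After a stay or an upward move that ends below $o$, the next step is forced
to move upward. So every closed path visits $o$. Between consecutive visits
it either moves down $j$ times, stays once, and moves up $j$ times, with
$0\le j<m$, or it runs once around the whole $2m$-gon. Hence $\Omega_n$
consists of
\begin{itemize}
\item the \emph{partitions} of $\ZZ/2n$ into intervals of odd length,
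called \emph{parts}, and
\item if $n=m$, the $2m$ \emph{circuits}, each determined by the time at
which it visits $o$.
\end{itemize}
A part has the colour of its endpoints, so the colours of consecutive parts
alternate. Let $\pi_c$ be the partition into $\{c\}$ and its complement.

Consider $L_s$ as a right $\Fib_d$-module functor between the cosets
$w\langle a\rangle$. On a square it is a sum of identity functors, and on a
digon it is $\tau\otimes-$. Therefore $(L_aL_b)^n$ is a direct sum of
functors $\tau^j\otimes-$, one for each possible sequence of cosets, where
$j$ counts the steps that lie in a digon. Let us say that closed paths with
the same sequence of cosets form a \emph{black class}.

There are two digons. One is $\{oa,o\}$, with the black letter, and the
other is $\{e,a\}$, with the letter $a$. The steps of a partition in the
first digon are the endpoints of its black parts. Only $\pi_c$ with $c$
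black and $n=m$ has a step in the second. This gives the following
description.
\begin{enumerate}
\item For each nonempty set $P$ of black points, the partitions whose black
parts have endpoint set $P$ form a black class, except in case (ii). They
correspond to the gap sets of the wheel with spokes $P$. A deleted arc,
together with its two ends, is a black part. The interior of any other arc
is a white part.
\item If $n=m$ and $P=\{c\}$, the class consists of $\pi_c$ and the two
circuits that visit $o$ just before and just after step $c$. It corresponds
to a wheel with two spokes.
\end{enumerate}
On each class, our identification of transformations with functions agrees
with that of Section~\ref{subsec:wheel} up to a constant unit. White
classes are defined in the same way, using $b$ and $d'$. Thus a function on
$\Omega_m$ is a morphism of $\cE$ if and only if its restriction to every
black and every white class lies in the corresponding module $\cK_j$. We
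call such a function \emph{flat}.

\subsection{Normalization}
Fix $c\in\ZZ/2m$. For a function $t$ on $\Omega_m$, write
$t(n_0,n_1,\dots)$ for its value on the partition with consecutive part
lengths $n_0,n_1,\dots$ whose first part is centred at $c$.

\begin{proposition}\label{prop:normal}
In a categorification of $\HH(W)$ there is a unique braid isomorphism
$T_{ab}$ for which the identifications on all digons are crossings.
Moreover, there is a flat function $t$ such that, for all $c$ and all
possible part lengths,
\begin{equation}\label{eq:ones}
t(\pi_c)=t(N,1,l,1)=t(N,1,1,l)=1 .
\end{equation}
\end{proposition}
\begin{proof}
On the digons containing $e$, the identification is the identity, which is
a crossing. On the two digons containing $o$ it is $T_{ab}^{\pm1}$. Choose
the unique $T_{ab}$ that gives the crossing on $\{oa,o\}$. On $\{ob,o\}$ it
gives $\lambda$ times the crossing, for some unit $\lambda$.

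The module $\Hom(\one,(Y_aY_b)^m)\cong\Hom(\one,Y_oY_o)$ is free of rank
one. Let $g$ be a generator, and let $t$ be the function of $g\otimes\id$.
Its value on the circuit based at $e$ is a unit. The transformation
$g\otimes\id$ commutes with right multiplication. A partition crosses each
edge equally often in the two directions, so the rescaling in
Lemma~\ref{lem:coordinates} affects only circuits. Hence $t$ satisfies the
flatness conditions, with one change. For white $c$, the two circuits in
the class of $\pi_c$ have values $\lambda^{\pm1}t(\pi_c)$.

Since $\cK_2$ consists of constants, we have
$t(N,l+2)=t(N,1,l,1)=t(N+2,l)$. All these values therefore equal
$t(1,2m-1)=t(\pi_c)$. By \eqref{eq:K3},
\begin{equation}\label{eq:shift}
t(N,1,l,y)=t(N+2,l,1,y-2)\qquad(y\ge3).
\end{equation}
Taking $l=1$, we find that all $t(N,1,1,y)$ equal
$t(2m-3,1,1,1)=t(\pi_c)$. The partition $(1,1,1,2m-3)$ centred at $c$ is
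the partition $(1,1,2m-3,1)$ centred at $c+1$. Thus
$t(\pi_c)=t(\pi_{c+1})$.

Every circuit lies in a black class, so it also has this common value,
which is therefore a unit. The white classes now give $\lambda=1$. Hence
$t$ is flat, and a multiple of it satisfies \eqref{eq:ones}.
\end{proof}

From now on, all braid isomorphisms are normalized in this way.

\section{Construction}\label{sec:construction}

\subsection{From two generators to many}

\begin{proposition}\label{prop:global}
Suppose that for each finite $m_{st}$ the two alternating words of length
$m_{st}$ in $L_s,L_t$ are isomorphic in the category $\cE$ of
$W_{\{s,t\}}$. Then the finite direct sums of words in the $L_s$ form a
categorification $\cC(W,d)\subset\cE$ of $\HH(W)$ with dimensions $d$.
\end{proposition}
\begin{proof}
We follow \cite[Sections~5--6]{HL}. Let $J=\{s,t\}$. Identify each coset
$W_Jx$, with $x$ shortest, with $W_J$, and use the given isomorphism on it.
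To check compatibility with $R_r$, apply (C4).

If $xr$ is shortest in its coset, then $R_r$ preserves the
$W_J$-coordinate, and $r$ is a descent on all of $W_Jx$ or on none of it.
All the double cosets involved are squares. So the interchange leaves the
left path unchanged and commutes with the isomorphism. If $xr=jx$, then
$d_r=d_j$, and $R_r$ with its interchanges is identified with $R_j$ on
$W_J$, where compatibility is assumed.

By (C1), all reduced words for $w$ now give isomorphic objects $X_w$ of
$\cE$. Since $X_w$ sends the vertex $e$ to $w$, Lemma~\ref{lem:eval} gives
$\End(X_w)=\Lambda$ and $\Hom(X_v,X_w)=0$ for $v\ne w$. The isomorphism
$L_s^2\cong\Id\oplus L_s$ gives \eqref{eq:hecke}, so every word is a direct
sum of the $X_w$.
\end{proof}

\subsection{Exponents two and three}

\begin{lemma}\label{lem:23}
The hypothesis of Proposition~\ref{prop:global} holds for $m=2$, and for
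$m=3$ if $d=d'$.
\end{lemma}
\begin{proof}
For $m=2$, every class has two spokes, so $t=1$ is flat. For $m=3$, let
$t=-u$ on the partition into six singletons and $t=1$ elsewhere. This
function is constant on the classes with two spokes and satisfies
\eqref{eq:K3} on those with three. So it is flat.

The $L_s$ are self-dual in $\cE$, so $t$ gives a morphism between the two
braid words. It is nonzero over every residue field of $\Lambda$. By
Lemma~\ref{lem:eval}, its component at $e$ is a unit and it is invertible.
\end{proof}

\subsection{Exponents four and six}

\begin{lemma}\label{lem:fold}
Let $p\in\{2,3\}$, and suppose that $p=0$ in $\Lambda$ and $d'=1-d$. Then
the hypothesis of Proposition~\ref{prop:global} holds for $m=2p$.
\end{lemma}
\begin{proof}
Note that $d'=d^p$. Let $\widetilde W$ be of type $A_3$ or $D_4$, with
central node $a$ and leaves $b_1,\dots,b_p$. Give every node the dimension
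$d$, and let $\sigma$ permute the leaves cyclically. The fixed subgroup is
the Coxeter group generated by $a$ and $b=b_1\cdots b_p$, and its reduced
words expand to reduced words of $\widetilde W$ \cite[1.32]{Steinberg}. The
order of $ab$ is the Coxeter number $2p$, so this subgroup is $W$.

For a set $I$ of commuting generators, let $L_I$ and $R_I$ be the products
of the corresponding functors. Encode a path by its initial vertex and by
recording, for each letter, whether it moves or stays. The possible codes
do not depend on the order within $I$. Put $B=\{b_1,\dots,b_p\}$. Then
$\sigma$ permutes the paths of any word in $L_a,L_B,R_a,R_B$. The fixed
paths are exactly the paths in $W$ of the corresponding word in
$L_a,L_b,R_a,R_b$.

We compute the iterated interchange of $R_J$ with $L_I$, starting at $w$.
The relation $sw=wr$ is a partial matching between $I$ and $J$. It is
constant on $\widetilde W_Iw\widetilde W_J$, because both subgroups are
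abelian. Interchanging an unmatched pair does not change the code.
Interchanging a matched pair $(s,r)$ changes only the entries of these two
letters, by a matrix that depends only on whether $s$ is a descent of the
current vertex. No other letter affects this, by (C2) and the commutativity
of $I$. So the iterated interchange is the tensor product of the digon
matrices of the matched pairs. This description is $\sigma$-equivariant.

Now let $w\in W$ and $I,J\in\{\{a\},B\}$. The matching is $\sigma$-stable,
so it is empty or a bijection. If it is a bijection, then $w_Iw=ww_J$. If
it is empty, then $w_Iw\ne ww_J$, since right multiplication by $w_J$ does
not change the left descents in $I$. The entries of $F_d^{\otimes p}$
between fixed paths form the matrix $F_{d^p}$. Therefore the restriction of
each iterated interchange to fixed paths is the standard interchange of $W$
with dimensions $(d,d')$.

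By Proposition~\ref{prop:global} and Lemma~\ref{lem:23}, there is an
isomorphism $\widetilde T:(L_aL_B)^p\to(L_BL_a)^p$ in the category $\cE$ of
$\widetilde W$ with coefficient $1$ at $e$. By equivariance, its conjugate
by $\sigma$ has the same properties. So $\widetilde T$ is
$\sigma$-invariant by Lemma~\ref{lem:eval}.

Restriction to fixed rows and columns is multiplicative on
$\sigma$-invariant matrices, because each nontrivial orbit of the summation
index contributes $p$ equal terms. Apply it to the identities stating that
$\widetilde T$ commutes with the interchanges with $R_a$ and $R_B$. The
restriction of $\widetilde T$ is then a morphism
$(L_aL_b)^p\to(L_bL_a)^p$ in the category $\cE$ of $W$. It has coefficient
$1$ at $e$, so it is invertible.
\end{proof}

Proposition~\ref{prop:global} and these two lemmas prove
Theorem~\ref{thm:construction}.

\section{Categorifiability restrictions}\label{sec:restriction}
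Let $\cD$ be a categorification with two generators and exponent
$3\le m<\infty$. We keep the notation of Section~\ref{sec:flat}. By
Proposition~\ref{prop:normal}, all interchanges of $\cD$ are standard. Over
a field, if $d\ne d'$, then $m$ is even by Lemma~\ref{lem:crossing}, the
characteristic is not $5$, and
\begin{equation}\label{eq:opposite}
d'=1-d=-u,\qquad u'=-d,\qquad dd'=uu'=u+u'=-1 .
\end{equation}

\subsection{A recurrence}

\begin{proposition}\label{prop:rec}
Over any $\Lambda$, if $m=4$ then $d'-d=1$, and if $m=6$ then $dd'=2$. Over
a field $k$, the following hold.
\begin{enumerate}
\item If $d=d'$, then $m\equiv3\pmod5$.
\item If $d\ne d'$ and $\ch k=3$, then $m\equiv6\pmod8$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t$ be the function of Proposition~\ref{prop:normal}. For
$0\le j\le m-3$, put $y=2j+1$, $N=2m-4-y$, and
\[
\alpha_j=t(N,3,1,y),\qquad\beta_j=t(N,1,3,y),\qquad\eta_j=t(N,1,1,1,1,y).
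\]
Let $u_j$ be $u$ or $u'$ according as the last part is black or white. This
alternates with $j$, and we choose $c$ so that $u_0=u$. By \eqref{eq:ones}
and \eqref{eq:K3},
\begin{equation}\label{eq:boundary}
(\alpha_0,\beta_0,\eta_0)=(1,1,-u),\qquad\alpha_{m-3}=\beta_{m-3}=1 .
\end{equation}

For $j\ge1$, take the class of $(N,3,1,y)$ in the colour of its last part.
It has four spokes. Number the arcs in order, with arc $4$ containing the
first part. The gap sets $\{1,3\}$, $\{3\}$, $\{2,4\}$, $\{4\}$ have values
$\alpha_j$, $\eta_j$, $\beta_{j-1}$, $\eta_{j-1}$. So \eqref{eq:K4} and
\eqref{eq:shift} give
\[
\alpha_j=\eta_{j-1}+u_j\beta_{j-1},\qquad\beta_j=\alpha_{j-1},\qquad
\eta_j=\beta_{j-1}-u_j\alpha_j .
\]
In particular $\alpha_1=u'-u=d'-d$ and $\beta_3=\alpha_2=dd'-1$. With
\eqref{eq:boundary}, this proves the first assertion.

If $d=d'$, the triples $(\alpha_j,\beta_j,\eta_j)$ repeat with period five:
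\[
(1,1,-u),\quad(0,1,1),\quad(d,0,0),\quad(0,d,0),\quad(1,0,1).
\]
So \eqref{eq:boundary} forces $5\mid m-3$. In case (ii) we have $d'=d^3$
and $d^4=-1$, and the triples repeat with period eight:
\begin{gather*}
(1,1,d'),\quad(d^2,1,-d^2),\quad(1,d^2,-d^2),\quad(1,1,d'),\\
(0,1,1),\quad(d',0,0),\quad(0,d',0),\quad(1,0,1).
\end{gather*}
Since $m-3$ is odd, \eqref{eq:boundary} forces $m-3\equiv3\pmod8$.
\end{proof}

\subsection{The twist}

\begin{proposition}\label{prop:twist}
Let $\Lambda=k$ be a field and $d\ne d'$. Then either $\ch k=2$ and
$m\equiv4\pmod5$, or $\ch k=3$ and $m\equiv1\pmod5$.
\end{proposition}
\begin{proof}
Put $X=Y_aY_b$. For an object $V$, consider the tube space
\[
\cT(V)=\int^{Z}\Hom(ZV,XZ)\cong\bigoplus_{w}\Hom(Y_w,XY_wV^\vee).
\]
For $g:Z'X\to XZ'$ and $f:ZV\to XZ$, set
$g\cdot f=(g\otimes\id_Z)(\id_{Z'}\otimes f)$. This makes $\cT(X)$ a unital
algebra and each $\cT(V)$ a left module over it. Let $\theta\in\cT(X)$ be
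the class of $\id_{XX}$, so that $\theta\cdot f=\id_X\otimes f$. We shall
find a polynomial that annihilates $\theta$, and then test it on
$\cT(Y_a)$ and $\cT(Y_b)$.

\emph{The action on paths.}
A basis of $\cT(V)$ is given by the closed paths for $(L_b,L_a)$ followed
by the right letters of $V^\vee$. Such a path is a composite
$f=(j_1\otimes\id)j_2$, with $j_1:Y_{w'}\to XY_w$ and
$j_2:Y_w\to Y_{w'}V^\vee$. In the coend, $\id_X\otimes f$ equals
$(\id_X\otimes j_2)j_1$, which is the same closed path based at $w'$.
Hence $\theta$ acts by moving the base point and then interchanging each
right letter with each left letter.

For $V=X$ there are four interchanges. Conjugate $\theta$ by the change of
base point and the first of them. It then acts on the closed paths for the
cyclic word $(R_a,L_a,R_b,L_b)$ as $\Pi G$. Here $G$ consists of the
interchanges of $(R_a,L_a)$ and $(R_b,L_b)$, and $\Pi$ of those of
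$(R_a,L_b)$ and $(R_b,L_a)$. Since $m$ is even, $a$ and $b$ are not
conjugate, so $\Pi$ involves only squares. Listing the four vertices of a
path, we have
\[
\Pi(w_0,w_1,w_2,w_3)=(b^{\delta}w_1,\ w_3,\ a^{\delta'}w_3,\ w_1),
\]
where $\delta$ is $1$ if $L_b$ moves and $0$ if it stays, and $\delta'$
records the same for $L_a$.

\emph{A polynomial relation.}
For $w\in\langle ab\rangle$, put $z(w)=(w,wa,w^{-1},w^{-1}b)$. The unit of
$\cT(X)$ corresponds to a nonzero multiple of $z(ba)$. For $w\ne o$, no
matrix $F$ occurs in $G$, and $\Pi G\,z(w)=z(baw)$. On the four paths
\[
z(o)=(o,oa,o,ob),\qquad(o,oa,o,o),\qquad(o,o,o,ob),\qquad(o,o,o,o),
\]
the map $G$ has matrix $F_d\otimes F_{d'}$. The map $\Pi$ sends these four
lists of vertices to
\[
z(bao),\qquad(oa,o,oa,oa),\qquad(ob,ob,ob,o),\qquad(o,o,o,o).
\]
One more application of $\Pi G$ returns the middle two to $(o,oa,o,o)$ and
$(o,o,o,ob)$, with coefficient $1$. This uses $m\ge4$, which makes
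$\langle b\rangle oa\langle b\rangle$ and
$\langle a\rangle ob\langle a\rangle$ squares. These paths and the $z(w)$
therefore span a $\theta$-invariant subspace of dimension $m+5$ that
contains the unit. The four return times are $m,2,2,1$, so on this subspace
\[
\chi(y):=\det(1-y\theta)
=\det\bigl(1-(F_d\otimes F_{d'})\diag(y^m,y^2,y^2,y)\bigr).
\]

By \eqref{eq:opposite}, the diagonal of $F_d\otimes F_{d'}$ is
$(-1,1,1,-1)$. Its principal minors on $\{2,3\}$, $\{2,4\}$, $\{3,4\}$ are
$2$, $-u'^2$, $-u^2$, and $u^2+u'^2=3$. The matrix is an involution of
determinant $1$, so complementary principal minors are equal. Hence
\[
\chi(y)=Q(y)+y^{m+5}Q(y^{-1}),\qquad Q(y)=1+y-2y^2-3y^3+2y^4+y^5 .
\]
Since $\chi$ is palindromic, it is the characteristic polynomial of
$\theta$ on this subspace. Applying it to the unit gives $\chi(\theta)=0$
in $\cT(X)$.

\emph{Two modules.}
On $\cT(Y_a)$, use the cyclic word $(R_a,L_a,L_b)$. The same rules show
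that the paths $(o,oa,o)$, $(o,o,o)$ and $(oa,o,oa)$ span an invariant
subspace. The matrix $F_d$ acts on the first two, and their return times
are $2$ and $1$. On this subspace,
\[
\det(1-y\theta)=\det\bigl(1-F_d\diag(y^2,y)\bigr)=(1-y)(1+dy+y^2).
\]
The module $\cT(Y_b)$ gives the same polynomial with $d'$. Now
\[
(1+dy+y^2)(1+d'y+y^2)=1+y+y^2+y^3+y^4 .
\]
So every fifth root of unity is an eigenvalue of $\theta$ on some module,
and is therefore a root of $\chi$. Since $\ch k\ne5$, it follows that
$y^5-1$ divides $\chi$.

Modulo $y^5-1$, the polynomial $Q$ has coefficients
$(q_0,\dots,q_4)=(2,1,-2,-3,2)$. Divisibility means that $q_i+q_j=0$ in $k$
whenever $i+j\equiv m\pmod5$. For $m\equiv0$ this requires both $2q_0=4$
and $q_1+q_4=3$ to vanish, which is impossible. The cases $m\equiv2$ and
$m\equiv3$ are impossible because $q_3+q_4=q_0+q_3=-1$. For $m\equiv1$ we
need $q_0+q_1=3$ to vanish, and for $m\equiv4$ we need $q_1+q_3=-2$ to
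vanish.
\end{proof}

\subsection{The braid relation on partial traces}
Let $\Lambda=k$ be a field and $n<m$. A function $v$ on $\Omega_n$ is a
natural transformation $\Id\to(Y_aY_b)^n\otimes-$ on $\cD$. For $r=a,b$,
let $(h_rv)_Z$ be the partial trace of $v_{ZY_r}$ over $Y_r$. Put
$E_a=h_a+u$ and $E_b=h_b+u'$. The operator $h_a$ depends only on the right
$\Fib_d$-module structure, so it acts on each black class as in
Lemma~\ref{lem:loop}. The same holds for $h_b$ on white classes.

\begin{lemma}\label{lem:cheb}
Let $f,g$ be linearly independent functions on $\Omega_n$ such that
\[
h_af=df,\qquad h_bg=d'g,\qquad E_ag=\alpha f,\qquad E_bf=\beta g,
\qquad\alpha\beta\ne0 .
\]
Put $z=\alpha\beta-du'-d'u$, and define $U_0=0$, $U_1=1$ and
$U_{j+1}=zU_j-U_{j-1}$. Then $U_m=0$.
\end{lemma}
\begin{proof}
The two alternating products of $m$ factors $h_a,h_b$ are partial traces
over two objects isomorphic to $Y_o$. By naturality of $v$, each is the
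partial trace over $Y_o$ formed with some pair of maps
$\one\to Y_oY_o\to\one$. Each of these maps is unique up to a scalar, and
in both cases their composite is $\dim o\ne0$. So the two products are
equal. Consequently $(h_ah_b)^m$ commutes with $h_a$.

In the basis $f,g$ of their span,
\[
h_a=\begin{pmatrix}d&\alpha\\0&-u\end{pmatrix},\qquad
h_b=\begin{pmatrix}-u'&0\\\beta&d'\end{pmatrix}.
\]
These matrices are invertible and do not commute. Their product has
determinant $1$ and trace $z$, so $(h_ah_b)^m=U_mh_ah_b-U_{m-1}$. This
commutes with $h_a$ only if $U_m=0$.
\end{proof}

If $z^2+z=1$, the sequence $U_j$ begins $0,1,z,-z,-1,0,1$, and it vanishes
exactly at the multiples of $5$. If $\ch k=3$ and $z^2=-1$, it begins
$0,1,z,1,0,-1$, and it vanishes exactly at the multiples of $4$.

\begin{proposition}\label{prop:hecke}
Let $\Lambda=k$ be a field.
\begin{enumerate}
\item If $d=d'$ and $m>3$, then $5\mid m$.
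\item If $d\ne d'$, $\ch k=2$ and $m>4$, then $5\mid m$.
\item If $d\ne d'$, $\ch k=3$ and $m>6$, then $4\mid m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $n=3$. Let $\phi_c$ be the indicator function of the class with
spokes $\{c-1,c+1\}$. Let $\psi\in\cK_3$ be the function on the black class
with three spokes that equals $1$ on the one-element gap sets. Let $c$ be
white. The three partitions in the support of $\phi_{c+3}$ lie in three
different black classes. The first has all three black spokes and one gap.
The second has spokes $\{c-1,c+1\}$ and one gap. The third has the single
spoke $c+3$. So Lemma~\ref{lem:loop} gives
$E_a\phi_{c+3}=u\psi+u\phi_c$, and there is a similar formula for
$E_b\phi_c$.

The functions $f=\phi_c-\phi_{c+2}$ and $g=\phi_{c+3}-\phi_{c+5}$ are
independent, and they satisfy Lemma~\ref{lem:cheb} with $\alpha=\beta=u$.
Then $z=u^2-2=-d$, and $z^2+z=1$.

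(ii) and (iii). Let $p=\ch k$ and $n=2p<m$. By
Theorem~\ref{thm:construction} there is a categorification with exponent
$n$ and dimensions $(d,d')$. Let $t$ be its flat function from
Proposition~\ref{prop:normal}. Discarding the circuits, we regard $t$ as a
function on the set $\Omega_n$ of $\cD$. On every class with $j\ge2$ spokes
it lies in $\cK_j$.

For $1\le i\le n$, let $x_i$ be $t$ multiplied by the number of black parts
of length $2i-1$. Define $y_i$ in the same way with white parts. Put
\[
f_i=x_{i+1}+y_i,\quad g_i=y_{i+1}+x_i\quad(1\le i<n),\qquad f_n=g_n=0 .
\]
Consider an arc of a black class with $2i-1$ interior points, where $i<n$.
If it is deleted it contributes to $x_{i+1}$, and otherwise it contributes
to $y_i$. The function $y_n$ is supported on classes with one spoke.
Summing Lemma~\ref{lem:loop} over all classes and arcs gives
\[
h_af_i=df_i,\qquad E_ax_{i+1}=uf_i,\qquad E_ay_i=df_i .
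\]
Every partition has equally many black and white parts, so
$\sum x_i=\sum y_i$. Hence $E_ax_1=(d-u)\sum f_i=\sum f_i$, and
\[
E_ag_1=df_2+\sum_if_i,\qquad E_ag_i=df_{i+1}+uf_{i-1}\quad(1<i<n).
\]
The formulas for $E_bf_i$ are obtained by exchanging $f_i$ with $g_i$ and
$(d,u)$ with $(d',u')$.

For $p=2$ we have $u=d'=d^2$ and $u'=d$. Take
\[
f=f_1+f_2+f_3,\qquad g=g_1+d'g_3 .
\]
The formulas give $E_ag=f$ and $E_bf=d'g$. So $z=d'+1=d$, and $z^2+z=1$.

For $p=3$, take
\[
f=f_2-df_3+f_4-f_5,\qquad g=g_1-d(g_2+g_3+g_4)-d^2g_5 .
\]
The coefficients of $f_1,\dots,f_5$ in $E_ag$ are $(0,d,-d^2,-2d,-d)$, so
$E_ag=df$. The coefficients of $g_1,\dots,g_5$ in $E_bf$ are
$(-d,d^2,d'-d,1+d,d')$, so $E_bf=-dg$. Thus $z=-d^2$, and $z^2=-1$.

It remains to check independence. For black $c$, all the $f_i$ vanish at
$\pi_c$. The functions $g_1$ and $g_{n-1}$ equal $1$ there, and the other
$g_i$ vanish. So $f(\pi_c)=0$, while $g(\pi_c)$ is $1+d'\ne0$ or
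$1-d^2\ne0$. Also $f\ne0$, since $E_bf\ne0$. Lemma~\ref{lem:cheb} now
applies in both cases.
\end{proof}

\subsection{The possible exponents}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
The objects $Y_w$ with $w\in W_{\{s,t\}}$ span a categorification. So we
may assume that there are two generators and that $3\le m<\infty$. If
$m=3$, then $d=d'$ by Lemma~\ref{lem:crossing}. Let $m\ge4$.

Suppose first that $\Lambda$ is a field. If $d=d'$, then
Propositions~\ref{prop:rec}(i) and~\ref{prop:hecke}(i) contradict each
other. So $d\ne d'$, and the characteristic is $2$ or $3$ by
Proposition~\ref{prop:twist}. In characteristic $2$ we have
$m\equiv4\pmod5$, so $m=4$ by Proposition~\ref{prop:hecke}(ii). In
characteristic $3$ we have $m\equiv6\pmod8$ by
Proposition~\ref{prop:rec}(ii), so $m=6$ by
Proposition~\ref{prop:hecke}(iii).

For general $\Lambda$, apply this to every residue field. We find that
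$m\in\{4,6\}$ and that $d-d'$ is a unit. Since $(d-d')(d+d'-1)=0$, we get
$d'=1-d$ and $dd'=-1$. By Proposition~\ref{prop:rec}, $m=4$ gives $2d=0$,
hence $2=0$, and $m=6$ gives $3=0$.
\end{proof}

\section{Coherence and marked uniqueness}\label{sec:unique}
Let $\cD$ be a categorification of $\HH(W)$ for an arbitrary Coxeter
system. Normalize each $T_{st}$ by Proposition~\ref{prop:normal}.

\begin{lemma}\label{lem:factor}
Let $sx=xr$ with $\ell(sx)>\ell(x)$, and let $t$ be a left descent of $x$.
Then $x$ has a reduced word $\mathbf x$ beginning with $t$, and there is a
sequence of braid moves from $s\mathbf x$ to $\mathbf xr$ that induces the
crossing. Only the first of these moves involves the first letter.
\end{lemma}
\begin{proof}
The generators $s\ne t$ are left descents of $sx=xr$. By (C3),
$sx=w_{\{s,t\}}x'$ with lengths adding. Write $w_{\{s,t\}}=sx_1=x_1s_1$,
where $x_1=tst\cdots$ and $s_1\in\{s,t\}$. Then $x=x_1x'$ and $s_1x'=x'r$,
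with $\ell(s_1x')>\ell(x')$. The braid move from $sx_1$ to $x_1s_1$ is a
crossing, by the normalization. If $x'\ne e$, apply induction to $x'$ and
compose the two crossings.
\end{proof}

\begin{proposition}\label{prop:coherent}
The normalized braid isomorphisms are coherent.
\end{proposition}
\begin{proof}
We prove coherence for the reduced words of $w$ by induction on $\ell(w)$.
Let $s$ be a left descent of $w$. By induction, the moves that do not
involve the first letter identify all reduced words beginning with $s$ with
a single object $Y^s$.

For distinct descents $s,t$, write $w=w_{\{s,t\}}v$. The move
$T_{st}\otimes\id$ gives an isomorphism $\phi_{ts}:Y^s\to Y^t$. It does not
depend on the word chosen for $v$, and $\phi_{st}=\phi_{ts}^{-1}$. Every
move involving the first letter has this form. So it suffices to prove
$\phi_{qt}\phi_{ts}=\phi_{qs}$ for distinct descents $s,t,q$.

Put $J=\{s,t,q\}$. By (C3), $w=w_Jv$, and all three maps can be computed on
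words that end in a fixed word for $v$. We may thus assume that $w=w_J$.
Put $x=sw$. Then $sx=xr$ for some $r\in J$, and both $t$ and $q$ are left
descents of $x$. Lemma~\ref{lem:factor} gives reduced words for $x$
beginning with $t$ and with $q$. Let $Z_t$ and $Z_q$ be their objects. The
crossings
\[
c_t:Y_sZ_t\to Z_tY_r,\qquad c_q:Y_sZ_q\to Z_qY_r
\]
represent $\phi_{ts}$ and $\phi_{qs}$.

By (C1) and (C3), the two words for $x$ are joined by a sequence of moves
of which exactly one involves the first letter. Let $\psi:Z_t\to Z_q$ be
the induced map. Then $\psi\otimes\id_{Y_r}$ represents $\phi_{qt}$, and
$\id_{Y_s}\otimes\psi$ represents the identity of $Y^s$. Uniqueness of
crossings gives $(\psi\otimes\id)c_t=c_q(\id\otimes\psi)$, which is the
required identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Use the coordinates given by Proposition~\ref{prop:coherent}. By
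Lemma~\ref{lem:factor}, the identification on every digon is the crossing.
So all interchanges are standard, by Lemma~\ref{lem:coordinates}. The
monoidal functor $\cD\to\cE$, $Z\mapsto Z\otimes-$, therefore sends $Y_s$
to $L_s$ and $Y_w$ to $X_w$, up to isomorphism. It is bijective on the Hom
modules between these objects, so it is a marked equivalence onto
$\cC(W,d)$.

Now let $\Phi$ be a marked autoequivalence of $\cD$. By
Lemma~\ref{lem:seed}, there are unique isomorphisms $\Phi(Y_s)\to Y_s$
compatible with $i_0$ and $i_1$. They carry $\Phi(T_{st})$ to $T_{st}$,
because crossings are unique. Every word is decomposed into reduced words
by the $T_{st}$, the inclusions $i_0,i_1$ and their projections. So these
maps generate all morphisms between words. The isomorphisms thus extend to
a monoidal natural isomorphism $\Phi\cong\Id$, and it is the only one.
\end{proof}

\section{Classification and further consequences}\label{sec:classification}

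\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:semisimple} gives semisimplicity and the Coxeter
matrix, and Lemma~\ref{lem:seed} gives the dimensions. Both are invariants
of marked equivalence. The dimensions are admissible by
Theorem~\ref{thm:restriction}, and $\cD\simeq\cC(W,d)$ by
Theorem~\ref{thm:unique}. Every admissible pair occurs by
Theorem~\ref{thm:construction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorems~\ref{thm:restriction}--\ref{thm:unique}, the classes correspond
to the admissible families. The diagram of $W$ is a tree, so such a family
is determined by its value at one vertex. This value is any root of
$d^2=d+1$, that is, any homomorphism $\ZZ[\varphi]\to\Lambda$. An edge of
exponent $4$ or $6$ adds the condition $2=0$ or $3=0$, and
$\ZZ[\varphi]/(2)=\FF_4$, $\ZZ[\varphi]/(3)=\FF_9$. Each of the remaining
types has an exponent outside $\{2,3,4,6\}$.

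Over a field, $\cC(W,d)$ is a fusion category exactly when $W$ is finite.
The Deligne product of the categories of the irreducible factors is a
categorification with the same dimensions. It is therefore equivalent to
$\cC(W,d)$.
\end{proof}

Taking $\Lambda$ to be an Artinian local ring determines all deformations
and liftings that preserve the fusion rules. If $\ch k\ne5$, the polynomial
$d^2-d-1$ is separable, so $\cC(W,d)$ has no nontrivial deformation over
$k[\varepsilon]/(\varepsilon^2)$. This holds even when $W$ is infinite or
the global dimension vanishes. In characteristic $5$ there is one
first-order parameter for each connected component of the graph on $S$
formed by the edges of exponent $3$. A category with an exponent $2p$,
where $p=2$ or $3$, has no lift to any ring in which $p\ne0$.

\section{Discussion}
Conditions (ii)--(iv) of Definition~\ref{def:adm} have a common form. For
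$m_{st}=3,4,6$, let $r=1,2,3$ be the number of bonds in the Dynkin diagram.
The condition is then
\[
d_t=d_s^{\,r}.
\]
Indeed, if $d^2=d+1$, then $d^2$ solves the same equation exactly when
$2=0$, and $d^3$ does so exactly when $3=0$. So the two ends of a multiple
bond carry Frobenius twists of the same Fibonacci category. The pairs of
type and characteristic that occur are the ones for which simple algebraic
groups have special isogenies. We do not know whether there is a direct
connection.

\end{document}
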